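\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ball}{\mathcal{B}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\begin{document}
\title{Schubert expansion of symplectic volumes\\ on Poisson homogeneous spaces}
\author{Claude}
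\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand\thefootnote{}\footnotetext{\emph{Keywords:} Poisson-Lie groups, dressing orbits, Schubert varieties, Poisson traces}}

\begin{abstract}
The dressing orbits of a compact Poisson-Lie group $K$ equip each flag manifold of $K$ with symplectic forms $\omega_\xi^s$, indexed by a dominant element $\xi$ and a real number $s$. Alekseev, Hoffman, Lane and Li proved that for regular $\xi$ the volume of $\omega_\xi^s$ concentrates at the zero-dimensional Schubert cell as $s\to-\infty$.

We find the complete expansion of the Liouville measure in powers of $1/|s|$, for regular and singular $\xi$. It has one term for each Schubert cell. A cell of complex dimension $\ell$ contributes a canonical regularization of its Bruhat-Poisson Liouville measure, multiplied by $|s|^{-\ell}$ and by the volume of the opposite Schubert variety. The remainder is exponentially small, with the best possible exponent. We deduce the exact rate of concentration, the limiting volume of every shrinking family of balls with a given exponential rate, and the convergence of all powers of $\omega_\xi^s$ to Schubert cycles.
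\end{abstract}

\section{Introduction}

Let $K$ be a simply connected compact Lie group, $T\subset K$ a maximal torus, and $G=K^{\mathbb C}$. Choose a Borel subgroup $B\supset T$, with simple roots $\alpha_i$, $i\in I$, and let $G=AN_-K$ be the Iwasawa decomposition built on the negative roots. Using the Killing form and multiplication by $\sqrt{-1}$, we regard elements of $\mathfrak t^*$ as elements of $\fa=\operatorname{Lie}(A)$. Fix a non-empty subset $J\subset I$ and put
\[
\fa_J^+=\{\xi\in\fa \mid \alpha_i(\xi)>0 \text{ for } i\in J,\ \alpha_i(\xi)=0\text{ for } i\notin J\},\qquad \beta(\xi)=\min_{i\in J}\alpha_i(\xi).
\]
The coadjoint orbit of any $\xi\in\fa_J^+$ is the flag manifold $X=K/K_\xi=G/P$, where $P\supset B$. We write $o=eP$ and $m=\dim_{\mathbb C}X$. The regular case is $J=I$, where $X=K/T$.

The group $AN_-$ is the Poisson-Lie dual of $K$ \cite{LW}. For $s\ne0$ we identify $X$ equivariantly with the dressing orbit of $e^{s\xi}$, so that $o$ goes to $e^{s\xi}$. This orbit is a leaf of $s\pi_{AN_-}$, and $\omega_\xi^s$ denotes its symplectic form. At $s=0$ the family extends by the Kostant-Kirillov-Souriau form $\omega_\xi^0$. We choose the common sign of these forms so that $\omega_\xi^0$ is K\"ahler. The cohomology class of $\omega_\xi^s$ does not vary with $s$ \cite{A97}, and so neither does the total volume $V(\xi)=\vol(X,\omega_\xi^s)$.

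Let $W^P$ be the set of minimal coset representatives for $P$ in the Weyl group $W$. Each $w\in W^P$ labels a Schubert cell $C_w=BwP/P$ of complex dimension $\ell(w)$, its closure $X_w$, and the opposite Schubert variety $X^w=\overline{N_-wP/P}$. Put
\[
V^w(\xi)=\vol(X^w,\omega_\xi^0).
\]
As $s\to-\infty$, the bivector inverse to $|s|\omega_\xi^s$ tends to a Poisson structure $\pi_\infty$ that does not depend on $\xi$ \cite{Lu00}. Up to sign it is the Bruhat-Poisson structure, whose leaves are the cells $C_w$ \cite{LW}. We denote the Liouville measure of the leaf $C_w$ by $\lambda_w$. It has infinite mass unless $w=e$.

Alekseev, Hoffman, Lane and Li observed that an estimate of Liao and Tam \cite{LT} forces the volume of $\omega_\xi^s$ out of every compact subset of the open cell. Using partial tropicalization, they proved a stronger statement.

\begin{Thm}[{\cite[Theorem 1.3]{AHLL}}]\label{old}
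If $\xi$ is regular and $U$ is an open neighborhood of $o$, then $\vol(U,\omega_\xi^s)\to V(\xi)$ as $s\to-\infty$.
\end{Thm}

Volume estimates of this type were later used to construct large action-angle charts \cite{AHLL2}. Theorem \ref{old} carries no rate, and it does not say how much volume remains near the other cells. The rank one case suggests what to expect.

\begin{Ex}
Let $K=\SU(2)$, and use cylindrical coordinates $(z,\varphi)$ on $X=S^2$, with $z=1$ at $o$. Write $\beta=\beta(\xi)$. For $s<0$, the formula in \cite[Example 1.2]{AHLL} becomes
\[
\omega_\xi^s=\frac{dz\wedge d\varphi}{2|s|\,(\coth(|s|\beta)-z)} .
\]
For a smooth function $f$ one finds
\[
\int_X f\,\omega_\xi^s=2\pi\beta\, f(o)+\frac1{|s|}\int_X\big(f-f(o)\big)\frac{dz\wedge d\varphi}{2(1-z)}+O(e^{-2|s|\beta}).
\]
Thus the expansion in $1/|s|$ stops after two terms, and the second term regularizes the Liouville measure of the open cell.
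\end{Ex}

Our main result extends this formula to every flag manifold. We write $\|\cdot\|_\theta$ for the norm of the H\"older space $C^\theta(X)$, which for integer $\theta$ is the usual space of $\theta$ times continuously differentiable functions.

\begin{Thm}[Main Theorem]\label{main}
There are linear functionals $\Lambda_w$, $w\in W^P$, defined on all H\"older functions on $X$ and independent of $\xi$ and $s$, with the following properties.
\begin{enumerate}
\item[(a)] For each $0<\theta\le2$ there is a constant $C$, depending only on $X$ and $\theta$, such that
\[
\left|\int_X f\,\frac{(\omega_\xi^s)^m}{m!}-\sum_{w\in W^P}\frac{V^w(\xi)}{|s|^{\ell(w)}}\,\Lambda_w(f)\right|\le C\,V(\xi)\,e^{-\theta|s|\beta(\xi)}\,\|f\|_\theta
\]
for all $f\in C^\theta(X)$, all $\xi\in\fa_J^+$ and all $s\le-1/\beta(\xi)$.
\item[(b)] The number $\Lambda_w(f)$ depends only on $f|_{X_w}$. If $f$ vanishes on $X_w\setminus C_w$, then $f$ is $\lambda_w$-integrable and $\Lambda_w(f)=\int_{C_w}f\,d\lambda_w$. In particular, $\Lambda_e(f)=f(o)$.
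\end{enumerate}
\end{Thm}

Theorem \ref{old} corresponds to the term $w=e$ for $J=I$. A closed formula for every $\Lambda_w$ is given in Proposition \ref{formula}. The exponent in (a) is optimal for each $\theta$, and for $\theta=2$ the bound is attained, up to a constant, by a single real analytic function (Proposition \ref{sharp}).

For volumes of sets, the theorem has the following consequences.

\begin{Cor}\label{sets}
Fix $\xi\in\fa_J^+$.
\begin{enumerate}
\item[(a)] Let $E\subset X$ be a Borel set whose closure meets no cell of complex dimension less than $d$, and suppose $\lambda_w(\partial E\cap C_w)=0$ whenever $\ell(w)=d$. Then
\[
\lim_{s\to-\infty}|s|^d\vol(E,\omega_\xi^s)=\sum_{\ell(w)=d}V^w(\xi)\,\lambda_w(E\cap C_w).
\]
\item[(b)] Let $U\subset X$ be a domain with smooth boundary transverse to all Schubert cells. There are numbers $a_w(U)$, independent of $\xi$, such that as $s\to-\infty$,
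\[
\vol(U,\omega_\xi^s)=\sum_{w\in W^P}a_w(U)\frac{V^w(\xi)}{|s|^{\ell(w)}}+O\big(e^{-2|s|\beta(\xi)}\big).
\]
\end{enumerate}
\end{Cor}

By (a), a small ball around a point of $C_w$ has volume of exact order $|s|^{-\ell(w)}$. The volume outside a neighborhood $U$ of $o$ is $O(1/|s|)$, and this order is exact if $\overline U$ does not contain all Schubert curves.

The lower powers of the symplectic form concentrate as well.

\begin{Cor}\label{currents}
For $\xi\in\fa_J^+$ and $0\le k\le m$, in the sense of currents,
\[
\frac{(\omega_\xi^s)^k}{k!}=\sum_{\ell(w)=m-k}V^w(\xi)\,[X_w]+O(1/|s|)\qquad\text{as } s\to-\infty .
\]
\end{Cor}

We also determine how fast the neighborhood in Theorem \ref{old} may shrink. Let $\ball(r)$ be the ball of radius $r$ about $o$ for a $K$-invariant Riemannian metric. Let $R_J$ be the set of positive roots that do not vanish on $\fa_J^+$, and define $Y\in\fa_J^+$ by $\alpha_i(Y)=1$ for all $i\in J$.

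\begin{Thm}\label{balls}
Let $\xi\in\fa_J^+$, and let $r_s>0$ satisfy $|s|^{-1}\log(1/r_s)\to\delta\in[0,\infty]$ as $s\to-\infty$. Then
\[
\lim_{s\to-\infty}\frac{\vol(\ball(r_s),\omega_\xi^s)}{V(\xi)}=
\begin{cases}\displaystyle\prod_{\alpha\in R_J}\Big(1-\delta\,\frac{\alpha(Y)}{\alpha(\xi)}\Big),&\delta\le\beta(\xi);\\[2ex] 0,&\delta\ge\beta(\xi).\end{cases}
\]
In particular, the balls capture all of the volume if and only if $\delta=0$.
\end{Thm}

We now explain how Theorem \ref{main} is proved. For $H\in\fa_J^+$, let $\Omega_H$ be the form $\omega_H^s$ at $s=-1$, and let $\mu_H$ be its Liouville measure. Then
\begin{equation}\label{scaling}
\omega_\xi^s=|s|^{-1}\Omega_{|s|\xi}\qquad\text{for } s<0 .
\end{equation}
Section \ref{s2} collects what we need about $\Omega_H$. It also defines \emph{tame traces}, which are functionals on H\"older functions that annihilate the Poisson brackets of $\pi_\infty$, and their homology classes. Section \ref{s3} shows that $\mu_H$ is exponentially close to a tame trace. Section \ref{s4} shows that every homology class belongs to exactly one tame trace. The corollaries, Theorem \ref{balls} and the optimality of the remainder are proved in Section \ref{s5}.

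\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{traces} there is a unique tame trace $\Lambda_w$ of class $[X_w]$, and it satisfies (b). Put $H=|s|\xi$, so that $\beta(H)\ge1$. Proposition \ref{approx} provides a tame trace $\Theta_H$ of class $\sum_wV^w(H)[X_w]$ with
\[
|\mu_H(f)-\Theta_H(f)|\le C\,V(H)e^{-\theta\beta(H)}\|f\|_\theta .
\]
A tame trace is determined by its class, so $\Theta_H=\sum_wV^w(H)\Lambda_w$. The polynomial $V^w$ is homogeneous of degree $m-\ell(w)$. Dividing by $|s|^m$ and using \eqref{scaling} gives (a).
\end{proof}

Several ingredients come from earlier work. The density of $\mu_H$ is due to Lu \cite{Lu00} and to Alekseev, Meinrenken and Woodward \cite{AMW}. After inversion in $K$ it becomes the square root of the Poisson kernel of $G/K$, whose boundary behavior in rank one was studied by Sj\"ogren \cite{Sj}. Once this is noticed, the existence of some asymptotic expansion for smooth $f$ belongs to the classical theory of Harish-Chandra; see \cite[Chapter 4]{Wa} and \cite{BS}. Section \ref{s3} uses the differential equation method of that theory, in a form adapted to complex groups which yields the sharp remainder. The passage from differential forms to Poisson homology by contraction goes back to Koszul and Brylinski \cite{Br}, and was applied to the Bruhat-Poisson structure by Evens and Lu \cite{EL}. To our knowledge, the identification of the coefficients with Schubert data, the sharp uniform remainder and the consequences above are new.

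\section{Background}\label{s2}

Let $\rho$ be the half-sum of the positive roots, and let $v_\rho$ be a highest weight vector of norm one in the irreducible representation of highest weight $\rho$, for a $K$-invariant Hermitian norm. Let $x\mapsto x^*$ be the antilinear map of $\fg$ that equals $-1$ on $\mathfrak k$. Haar measures have mass one, test functions are real, and $C$ denotes constants that may change from line to line. When $G/B$ and $X$ appear together, objects on $G/B$ carry a hat, and $p\colon G/B\to X$ is the projection.

\subsection{Schubert classes}\label{s21}

We use the following standard facts; see \cite{BGG,PS}. The odd cohomology of $X$ vanishes. The classes $[X_w]$ and $[X^w]$ form bases of $H_*(X,\mathbb R)$ that are dual under the intersection pairing. The variety $X^v$ meets $C_u$ only if $u\ge v$ in the Bruhat order. For $w\in W^P$ we have $p_*[\hat X_w]=[X_w]$.

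The form $\omega_H^0$ depends linearly on $H$, and we extend it linearly to the span of $\fa_J^+$. Then $p^*\omega_H^0=\hat\omega_H^0$. The volume $V(H)$ is a positive constant times $\prod_{\alpha\in R_J}\alpha(H)$. By duality of the two bases, every closed form $\gamma$ satisfies
\begin{equation}\label{duality}
\int_X\gamma\wedge e^{\omega_H^0}=\sum_{w\in W^P}V^w(H)\int_{X_w}\gamma .
\end{equation}
Here and below, forms may be inhomogeneous.

By Borel's theorem, $H\mapsto[\hat\omega_H^0]$ identifies $H^*(G/B,\mathbb R)$ with the quotient of the symmetric algebra of $\fa$ by the ideal generated by the $W$-invariants of positive degree. Since degree two generates the cohomology, the polynomials $\hat V^w(H)=\int_{\hat X^w}e^{\hat\omega_H^0}$ are linearly independent. Since the quadratic invariant maps to zero, they are harmonic functions on $\fa$.

\subsection{Dressing orbits and their Liouville measures}

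Our sign convention is that $\sum\partial_{x_i}\wedge\partial_{y_i}$ is inverse to $\sum dx_i\wedge dy_i$. Let $\pi_H$ be inverse to $\Omega_H$, and denote the brackets of $\pi_H$ and $\pi_\infty$ by $\{\cdot,\cdot\}_H$ and $\{\cdot,\cdot\}_\infty$. By \cite{A97} and \cite[Section 3]{AMW}, the forms $\Omega_H$ and $\omega_H^0$ are cohomologous. In particular, they define the same orientation.

Up to a fixed sign, $\pi_\infty$ is the image in $X$ of the Poisson structure of $K$. It is $T$-invariant, it vanishes at $o$, and $p$ maps $\hat\pi_\infty$ to $\pi_\infty$ \cite{LW}. Since the dressing action is Poisson, $\pi_H-\pi_\infty$ is $K$-invariant.

The space $T_oX$ is a sum of real planes indexed by $R_J$. At $o$, the inverse of $\omega_H^0$ is $\sum_{\alpha\in R_J}\sigma_\alpha/\alpha(H)$, where $\sigma_\alpha$ is a fixed bivector in the plane of $\alpha$. In these terms (compare \cite{Lu00}),
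\begin{equation}\label{piH}
(\pi_H-\pi_\infty)(o)=\sum_{\alpha\in R_J}\frac{2\,\sigma_\alpha}{e^{2\alpha(H)}-1}.
\end{equation}
Indeed, at $b=e^{-H}$ the form $\Omega_H$ pairs the vectors generated by $x,y\in\mathfrak k$ to a fixed multiple of $\operatorname{Im}(x,\Ad_b\pr\Ad_b^{-1}y)$, where $\pr$ projects to $\fa\oplus\mathfrak n_-$ along $\mathfrak k$. For $y=Z-Z^*$ with $Z\in\fg_\alpha$, the second argument is $(e^{2\alpha(H)}-1)Z^*$. The multiple is determined by $\omega_\xi^s\to\omega_\xi^0$ as $s\to0$.

Invariant bivector fields form a finite dimensional space. Hence \eqref{piH} gives, for every $k$,
\begin{equation}\label{close}
\|\pi_H-\pi_\infty\|_{C^k}\le C_k\,e^{-2\beta(H)}\qquad\text{if }\beta(H)\ge1 .
\end{equation}

By \cite[Section 5]{AMW}, the Liouville measure of a dressing orbit is a $K$-invariant measure multiplied by the square root of the modular function $\det\Ad_b$ of $AN_-$. This square root is $a^{-2\rho}$, where $a$ is the $A$-component of $b$. At the point $kP$ it equals $\|e^{-H}k^{-1}v_\rho\|^{-2}$. The constant can be read off at $o$ from \eqref{piH}, and we obtain
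\begin{equation}\label{density}
\mu_H(f)=V(H)\prod_{\alpha\in R_J}\frac{\sinh\alpha(H)}{\alpha(H)}\int_K\frac{f(kP)}{\|e^{-H}k^{-1}v_\rho\|^{2}}\,dk .
\end{equation}

\subsection{Tame traces and their classes}

For a bivector field $\pi$ and an even form $\gamma=\sum_j\gamma_{2j}$, define the function
\[
\gamma[\pi]=\sum_j\langle\gamma_{2j},\pi^j/j!\rangle .
\]
If $\pi$ is inverse to a symplectic form $\omega$ in real dimension $2d$, then a computation in Darboux coordinates gives
\begin{equation}\label{contract}
(\gamma\wedge e^\omega)_{\mathrm{top}}=\gamma[\pi]\,\omega^d/d! .
\end{equation}

A \emph{tame trace} is a linear functional $\Lambda$ on $\bigcup_{\theta>0}C^\theta(X)$ which is bounded on each $C^\theta(X)$ and satisfies $\Lambda(\{f,g\}_\infty)=0$ for all smooth $f,g$. Its support is that of the distribution $\Lambda|_{C^\infty(X)}$. We say that $\Lambda$ \emph{has class} $c\in H_*(X,\mathbb R)$ if
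\[
\Lambda(\gamma[\pi_\infty])=\int_c\gamma\qquad\text{for every closed even form }\gamma .
\]

\section{The Liouville measure along a ray}\label{s3}

In this section we show that a high derivative of $t\mapsto\mu_{H+tY}(f)$ decays exponentially, after a harmless normalization. This function is therefore close to a polynomial, and the constant term of that polynomial is the trace $\Theta_H(f)$.

\subsection{Half-densities on \texorpdfstring{$G/B$}{G/B}}

Let $\mathcal V$ be the space of smooth functions $\varphi\colon G\to\mathbb C$ with $\varphi(gb)=|b^\rho|^{-2}\varphi(g)$ for $b\in B$. The group $G$ acts by left translation, and restriction to $K$ identifies $\mathcal V$ with $C^\infty(K/T)$. Elements of $\mathcal V$ are half-densities: the map sending $(\varphi,\psi)$ to the measure $\varphi\psi\,dk$ on $G/B$ is $G$-equivariant. Thus the bilinear form $\langle\varphi,\psi\rangle=\int_K\varphi\psi\,dk$ is $G$-invariant. The function $\one(g)=\|gv_\rho\|^{-2}$ is a positive $K$-fixed element of $\mathcal V$.

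For a function $f$ on $X$, define $\check f$ on $K/T$ by $\check f(kT)=\int_Tf(\tau k^{-1}P)\,d\tau$. The measure \eqref{density} is $T$-invariant, so the substitution $k\mapsto k^{-1}$ gives
\begin{equation}\label{coefficient}
\frac{\mu_H(f)}{q(H)}=c_0\,e^{2\rho(H)}\langle\check f,e^H\one\rangle,\qquad q(H)=\prod_{\alpha\in R_J}\big(1-e^{-2\alpha(H)}\big),
\end{equation}
where $c_0>0$ depends only on $X$.

Write the action of $x\in\fg$ on $\mathcal V$ as $x'+x''$, where $x'$ is complex linear in $x$ and $x''$ is antilinear. The two parts are commuting representations by first order differential operators, and both are skew for $\langle\cdot,\cdot\rangle$. We extend the first to the enveloping algebra $U(\fg)$. Since $\mathfrak k$ annihilates $\one$,
\begin{equation}\label{spherical}
x'\one=(x^*)''\one\qquad\text{for all }x\in\fg .
\end{equation}
Under holomorphic right derivatives, every element of $\mathcal V$ is a highest weight vector of weight $-\rho$. The central character of this weight is fixed by the antipode. Hence a central element $z\in U(\fg)$ acts on $\mathcal V$, through $z'$, by its scalar on the Verma module of highest weight $-\rho$.

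\begin{Lem}\label{algebra}
Let $n=|W|$ and $D=Y'+Y''+2\rho(Y)$. Then $D^n\one$ is a finite sum of terms $y'\tilde y''\psi$, where $\psi\in\mathcal V$ and $y,\tilde y$ are root vectors for roots in $-R_J$.
\end{Lem}

\begin{proof}
Write $\fg=\fu_-\oplus\fl\oplus\fu$, where $\fl$ is the centralizer of $Y$ and $\fu$ has roots $R_J$. By the Harish-Chandra isomorphism there are central elements $z_0=1,z_1,\dots,z_n$ of $U(\fg)$ whose scalars $z_j(\lambda)$ on the Verma module of highest weight $\lambda$ satisfy
\[
\sum_{j=0}^nz_j(\lambda)\,t^{n-j}=\prod_{w\in W}\big(t-(\lambda+\rho)(wY)\big).
\]
Taking $\lambda=-\rho$ shows that $z_j'=0$ for $j\ge1$.

The element $u=\sum_jz_j(Y+\rho(Y))^{n-j}$ commutes with $\fl$ and kills the highest weight vector of every Verma module. Since it commutes with $Y$, the Poincar\'e-Birkhoff-Witt theorem gives $u=u_0+u_1$ with $u_0\in U(\fl)$ and $u_1\in\fu_-U(\fg)\fu$. This decomposition is $\fl$-equivariant, so $u_0$ is central in $U(\fl)$. It also kills all these highest weight vectors. The Harish-Chandra homomorphism of $\fl$ is injective, and therefore $u_0=0$.

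Write $u=\sum_jy_jb_jx_j$ with $b_j\in U(\fg)$ and root vectors $y_j\in\fu_-$, $x_j\in\fu$. By \eqref{spherical} we have $Y'\one=Y''\one$, and hence
\[
D^n\one=2^n(Y'+\rho(Y))^n\one=2^nu'\one=2^n\sum_jy_j'\,(x_j^*)''\,b_j'\one .\qedhere
\]
\end{proof}

\subsection{Approximation by a trace}

For a smooth function $\varphi$ on $G/B$, let $\|\nabla_\alpha\varphi\|_0$ be the largest absolute value of its derivatives along the vector fields generated by unit vectors of $\fg_{-\alpha}$.

\begin{Pro}\label{approx}
For each $H\in\fa_J^+$ with $\beta(H)\ge1$ there is a tame trace $\Theta_H$ of class $\sum_wV^w(H)[X_w]$ such that, for $0<\theta\le2$,
\begin{equation}\label{est1}
|\mu_H(f)-\Theta_H(f)|\le C\,V(H)\,e^{-\theta\beta(H)}\|f\|_\theta .
\end{equation}
For smooth $f$ one also has
\begin{equation}\label{est2}
|\mu_H(f)-\Theta_H(f)|\le C\,V(H)\sum_{\alpha\in R_J}e^{-\alpha(H)}\big(\|f\|_0+\|\nabla_\alpha\check f\|_0\big).
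\end{equation}
The constants do not depend on $H$ or $f$.
\end{Pro}

\begin{proof}
Put $H_t=H+tY$ for $t\ge0$, so that $\beta(H_t)=\beta(H)+t$. Let $F(t)=\mu_{H_t}(f)/q(H_t)$. Then
\begin{equation}\label{Fmu}
|F(t)-\mu_{H_t}(f)|\le C\,V(H_t)e^{-2\beta(H_t)}\|f\|_0 ,
\end{equation}
and differentiation of \eqref{coefficient} gives
\[
F^{(n)}(t)=c_0\,e^{2\rho(H_t)}\langle\check f,e^{H_t}D^n\one\rangle .
\]
Any fixed $\psi\in\mathcal V$ satisfies $|\psi|\le C\one$ pointwise on $G$. Thus \eqref{coefficient} for the constant function shows that
\begin{equation}\label{dominate}
e^{2\rho(H_t)}|\langle\varphi,e^{H_t}\psi\rangle|\le C\,V(H_t)\|\varphi\|_0
\end{equation}
for all continuous $\varphi$ on $K/T$. In particular, $|F^{(n)}(t)|\le CV(H_t)\|f\|_0$.

Now let $f$ be smooth. For a term in Lemma \ref{algebra} with $y\in\fg_{-\alpha}$ and $\tilde y\in\fg_{-\tilde\alpha}$,
\begin{equation}\label{parts}
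\langle\check f,e^{H_t}y'\tilde y''\psi\rangle
=-e^{-\alpha(H_t)}\langle y'\check f,e^{H_t}\tilde y''\psi\rangle
=e^{-(\alpha+\tilde\alpha)(H_t)}\langle\tilde y''y'\check f,e^{H_t}\psi\rangle .
\end{equation}
The last expression and \eqref{dominate} give $|F^{(n)}(t)|\le CV(H_t)e^{-2\beta(H_t)}\|f\|_2$.

For $f\in C^\theta(X)$ and $0<\epsilon\le1$, convolution with an even kernel in charts produces a smooth $f_\epsilon$ with $\|f-f_\epsilon\|_0\le C\epsilon^\theta\|f\|_\theta$ and $\|f_\epsilon\|_2\le C\epsilon^{\theta-2}\|f\|_\theta$. Taking $\epsilon=e^{-\beta(H_t)}$ and combining the two bounds, we find
\[
|F^{(n)}(t)|\le C\,V(H_t)e^{-\theta\beta(H_t)}\|f\|_\theta .
\]
We have $\alpha(Y)\le\alpha(H_t)$ for $\alpha\in R_J$, so $V(H_{t+\tau})\le(1+\tau)^mV(H_t)$. Consequently
\[
E(t)=\frac{(-1)^n}{(n-1)!}\int_0^\infty\tau^{n-1}F^{(n)}(t+\tau)\,d\tau
\]
converges, and $|E(t)|\le CV(H_t)e^{-\theta\beta(H_t)}\|f\|_\theta$. Since $E^{(n)}=F^{(n)}$, the difference $\Pi_f=F-E$ is a polynomial. By \eqref{Fmu}, it is the unique polynomial with
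\begin{equation}\label{unique}
\mu_{H_t}(f)-\Pi_f(t)\to0\qquad\text{as }t\to\infty .
\end{equation}

Define $\Theta_H(f)=\Pi_f(0)$. The bound for $E(0)$ and \eqref{Fmu} prove \eqref{est1}, which also shows that $\Theta_H$ is bounded on each $C^\theta(X)$. Estimating $E(0)$ with the middle expression of \eqref{parts} instead gives \eqref{est2}.

A Liouville measure annihilates its own Poisson brackets. By \eqref{close} it follows that $\mu_{H_t}(\{f,g\}_\infty)\to0$ for smooth $f,g$. Hence $\Theta_H(\{f,g\}_\infty)=0$ by \eqref{unique}. Finally, let $\gamma$ be a closed even form. By \eqref{close}, \eqref{contract} and \eqref{duality},
\[
\mu_{H_t}(\gamma[\pi_\infty])=\int_X\gamma\wedge e^{\Omega_{H_t}}+o(1)=\sum_wV^w(H_t)\int_{X_w}\gamma+o(1).
\]
The last sum is a polynomial in $t$, so it equals $\Pi_{\gamma[\pi_\infty]}(t)$. Setting $t=0$ gives the class of $\Theta_H$.
\end{proof}

\section{Tame traces of \texorpdfstring{$\pi_\infty$}{the Bruhat-Poisson structure}}\label{s4}

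A distribution that is continuous in all H\"older norms has no derivatives transverse to its support. We use this to show that a tame trace, on a maximal cell of its support, is a multiple of the Liouville measure. The multiple is detected by the class.

\subsection{Uniqueness and existence}

\begin{Lem}\label{local}
Let $\Lambda$ be a tame trace and $f$ a H\"older function. Put $f_{[\epsilon]}=\operatorname{sign}(f)\max(|f|-\epsilon,0)$. Then $\Lambda(f_{[\epsilon]})\to\Lambda(f)$ as $\epsilon\to0$. If $f$ vanishes on $\supp\Lambda$, then $\Lambda(f)=0$.
\end{Lem}

\begin{proof}
Let $f\in C^\theta$ with $\theta<1$. The functions $f-f_{[\epsilon]}$ are bounded in $C^\theta$ and tend to zero uniformly, so they tend to zero in $C^{\theta/2}$. If $f$ vanishes on $\supp\Lambda$, then $f_{[\epsilon]}$ vanishes near $\supp\Lambda$. By mollification it is a $C^{\theta/2}$-limit of smooth functions with the same property, so $\Lambda(f_{[\epsilon]})=0$.
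\end{proof}

Let $\varepsilon_v=1$ if the symplectic and complex orientations of $C_v$ agree, and $\varepsilon_v=-1$ otherwise.

\begin{Lem}\label{leading}
Let $\Lambda$ be a tame trace of class $\sum_uc_u[X_u]$. Let $S$ be the set of $u$ for which $C_u$ meets $\supp\Lambda$, and let $v$ be a maximal element of $S$. Put $Z=\bigcup_{u\in S}X_u$ and $O=X\setminus(Z\setminus C_v)$. Then $c_v\ne0$, and $\Lambda=\varepsilon_vc_v\lambda_v$ on $C_c^\infty(O)$.
\end{Lem}

\begin{proof}
By maximality of $v$, the set $O$ is open, and $C_v$ is a closed submanifold of $O$. Restriction $C_c^\infty(O)\to C_c^\infty(C_v)$ is surjective and preserves brackets. By Lemma \ref{local}, $\Lambda$ vanishes on its kernel. So $\Lambda$ induces a functional on $C_c^\infty(C_v)$ that annihilates brackets.

On a connected symplectic manifold, a compactly supported function of integral zero is a finite sum of brackets of compactly supported functions. Indeed, it is a sum of functions of integral zero supported in Darboux cubes, and each of these is a sum of partial derivatives of functions supported in the cube. It follows that $\Lambda=c\lambda_v$ on $C_c^\infty(O)$ for some $c$. We have $c\ne0$ because $\supp\Lambda$ meets $O$.

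No cell $C_u\subset Z\setminus C_v$ has $u\ge v$, so $X^v\subset O$. By Poincar\'e duality on $O$, the cycle $X^v$ has a closed dual form $\gamma$ with compact support in $O$. It satisfies $\int_{X_u}\gamma=\delta_{uv}$. Applying \eqref{contract} on $C_v$, we obtain
\[
c_v=\Lambda(\gamma[\pi_\infty])=c\int_{C_v}\gamma[\pi_\infty]\,d\lambda_v=c\,\varepsilon_v\int_{X_v}\gamma=c\,\varepsilon_v .\qedhere
\]
\end{proof}

\begin{Pro}\label{traces}
Each element of $H_*(X,\mathbb R)$ is the class of exactly one tame trace. The trace $\Lambda_w$ of class $[X_w]$ satisfies $\Lambda_w(f)=\hat\Lambda_w(f\circ p)$ and has the properties in Theorem \ref{main}(b). Moreover, $\varepsilon_w=1$.
\end{Pro}

\begin{proof}
A tame trace of class zero has empty support by Lemma \ref{leading}, so it vanishes by Lemma \ref{local}. This proves uniqueness.

The polynomials $\hat V^w$ are linearly independent, so the classes of the traces $\hat\Theta_H$ span $H_*(G/B,\mathbb R)$. This proves existence on $G/B$. Since $p$ is Poisson, $f\mapsto\hat\Lambda_w(f\circ p)$ is a tame trace on $X$ of class $p_*[\hat X_w]=[X_w]$ for $w\in W^P$.

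Apply Lemma \ref{leading} to $\Lambda_w$. The only maximal element of $S$ is $w$. Hence $\supp\Lambda_w\subset X_w$, and $\Lambda_w(f)$ depends only on $f|_{X_w}$ by Lemma \ref{local}. Also $\Lambda_w(f)=\varepsilon_w\int f\,d\lambda_w$ for smooth $f$ vanishing near $X_w\setminus C_w$, and by mollification the same holds for such H\"older $f$. If $f\ge0$ is H\"older and merely vanishes on $X_w\setminus C_w$, apply this to $f_{[\epsilon]}$ and use monotone convergence. For general $f$, treat the positive and negative parts separately.

It remains to find the sign. Choose a smooth $f\ge0$ that is not identically zero on $C_w$ and vanishes on every $X_u$ with $u\ne w$ and $\ell(u)\le\ell(w)$. By uniqueness, $\Theta_H=\sum_uV^u(H)\Lambda_u$. So \eqref{est1} gives
\[
0\le\lim_{t\to\infty}t^{\ell(w)-m}\mu_{tY}(f)=\varepsilon_wV^w(Y)\int_{C_w}f\,d\lambda_w ,
\]
and $\varepsilon_w=1$.
\end{proof}

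\subsection{A formula for \texorpdfstring{$\Lambda_w$}{the coefficients}}

This subsection is not needed for the other results. By Proposition \ref{traces} we may take $X=G/B$. Let $\zeta$ be the vector field generated by the element of $\mathfrak t$ on which every simple root equals $\sqrt{-1}$. That element rotates $\fg_\alpha$ with angular speed equal to the height $\hgt(\alpha)$.

We recall Lu's coordinates \cite[Theorems 2.1 and 3.4]{Lu99}. Let $v=s_{j_1}\cdots s_{j_d}$ be reduced. For $u\in\mathbb C^d$, let $k_a$ be the image of
\[
\frac{\sqrt{-1}}{\sqrt{1+|u_a|^2}}\begin{pmatrix}u_a&1\\1&-\bar u_a\end{pmatrix}
\]
in the root subgroup $\SU(2)\subset K$ of $\alpha_{j_a}$. Then $u\mapsto k_1\cdots k_dB$ is a diffeomorphism onto $C_v$. With $x_a=(1+|u_a|^2)^{-1}$ and $\vartheta_a=\arg u_a$, the symplectic form of $C_v$ and the field $\zeta$ are
\[
\omega_v=\sum_ab_a\,d\log(1/x_a)\wedge d\vartheta_a,\qquad \zeta=\sum_an_a\,\partial_{\vartheta_a}.
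\]
The $n_a$ are heights of positive roots. The constants $b_a$ all have the same sign, which is positive by the last assertion of Proposition \ref{traces}. The function $h_v=\sum_an_ab_a\log(1/x_a)$ is proper and non-negative, and $\iota_\zeta\omega_v=-dh_v$. For $z>0$, let $\mathbb E_v^z$ be the probability measure on $C_v$ proportional to $e^{-zh_v}\lambda_v$.

\begin{Pro}\label{formula}
Let $w=s_{i_1}\cdots s_{i_l}$ be reduced. For $\epsilon\in\{0,1\}^l$ put $v_j(\epsilon)=s_{i_1}^{\epsilon_1}\cdots s_{i_j}^{\epsilon_j}$. Then every H\"older function $f$ satisfies
\[
\Lambda_w(f)=\lim_{z\to0^+}\Big(\frac{2\pi}{z}\Big)^l\sum_{\epsilon\in\{0,1\}^l}\frac{\mathbb E^z_{v_l(\epsilon)}(f)}{\prod_{j=1}^l\hgt\big(-v_j(\epsilon)\alpha_{i_j}\big)} .
\]
\end{Pro}

\begin{proof}
Denote the expression under the limit by $L^z(f)$. We first continue it in $z$. The average of $f|_{C_v}$ over the angles is a H\"older function $g$ of $x\in[0,1]^d$. Under $\mathbb E_v^z$ the $x_a$ are independent, and integration in the variable $x_a$ is the operation
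\[
g\mapsto g|_{x_a=0}+zn_ab_a\int_0^1\big(g-g|_{x_a=0}\big)\,x_a^{zn_ab_a-1}\,dx_a .
\]
If $g$ has H\"older exponent $\eta<1$, its iterated difference in a non-empty set $M$ of variables is bounded by $C\min_{a\in M}x_a^\eta\le C\prod_{a\in M}x_a^{\eta/d}$. Therefore $\mathbb E_v^z$, as a functional on any $C^\theta(X)$, extends holomorphically to a neighborhood of $z=0$. We obtain a Laurent expansion $L^z=\sum_{k\ge-l}L_kz^k$ whose coefficients are $T$-invariant and bounded on each $C^\theta(X)$.

Integration by parts on $C_v$ gives $\mathbb E_v^z(\{f,g\}_\infty)=z\,\mathbb E_v^z(f\,\zeta g)$ for smooth $f,g$ on $X$. It is justified by a cutoff $\chi(h_v/R)$ with $R\to\infty$, where $\chi$ has compact support and equals $1$ near zero. Thus
\begin{equation}\label{kms}
L^z(\{f,g\}_\infty)=z\,L^z(f\,\zeta g).
\end{equation}

Let $\gamma$ be a closed, even, $T$-invariant form. Since the odd cohomology vanishes, there is a $T$-invariant even form $\gamma(z)$, polynomial in $z$, with $\gamma(0)=\gamma$ and $(d-z\iota_\zeta)\gamma(z)=0$. We claim that $\mathbb E_v^z(\gamma(z)[\pi_\infty])$ is the value at $vB$ of the degree zero part of $\gamma(z)$. To see this, put $\psi(x)=e^{-zx}\chi(x/R)$. The form $\gamma(z)\wedge\psi(h_v-\omega_v/z)$ on $C_v$ is equivariantly closed and has compact support. Apply the localization formula \cite[Chapter 7]{BGV} to it, noting that $vB$ is the only zero of $\zeta$ on $C_v$. By \eqref{contract} its top degree part is bounded by $Ce^{-zh_v}\lambda_v$, uniformly in $R\ge1$, and tends to $\gamma(z)[\pi_\infty]e^{-zh_v}\lambda_v$. Letting $R\to\infty$ and dividing by the same identity for $\gamma=1$ proves the claim.

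The Bott-Samelson resolution of $X_w$ has fixed points indexed by $\epsilon$. They lie over $v_l(\epsilon)B$ and have tangent weights $-v_j(\epsilon)\alpha_{i_j}$. Localization on this resolution, together with the claim, gives
\begin{equation}\label{loc}
L^z(\gamma(z)[\pi_\infty])=\int_{X_w}\gamma(z).
\end{equation}

Suppose that $k\le0$ and $L_j=0$ for all $j<k$. Comparing coefficients of $z^k$ in \eqref{kms} shows that $L_k$ is a tame trace. The same comparison in \eqref{loc}, with averaging over $T$ for non-invariant forms, shows that its class is zero if $k<0$ and $[X_w]$ if $k=0$. By uniqueness and induction, $L_k=0$ for $k<0$ and $L_0=\Lambda_w$.
\end{proof}

\section{Volumes of subsets of \texorpdfstring{$X$}{X}}\label{s5}

\subsection{Fixed subsets and powers of the symplectic form}

\begin{proof}[Proof of Corollary \ref{sets}]
(a) Let $O$ be the complement of the cells of complex dimension less than $d$. Theorem \ref{main}, applied to $f\in C_c^\infty(O)$, shows that the positive measures $|s|^d(\omega_\xi^s)^m/m!$ converge vaguely on $O$ to $\sum_{\ell(w)=d}V^w(\xi)\lambda_w$. The set $E$ is relatively compact in $O$, and its boundary is null for the limit. This gives (a).

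(b) We replace the indicator function $1_U$ by a $C^2$ function. Write $U=\{\phi>0\}$ with a smooth defining function $\phi$. Transversality says that the Hamiltonian vector field of $\phi$ for $\pi_\infty$ has no zero on $\partial U$. Let $g_1,\dots,g_k$ be the components of an embedding $X\to\mathbb R^k$, and put $S_H=\sum_j\{\phi,g_j\}_H^2$, allowing $H=\infty$. Choose a smooth $\kappa$, equal to $1$ near $\partial U$, with $S_\infty>0$ on $\supp\kappa$. By \eqref{close}, $S_H$ is bounded away from zero there when $\beta(H)$ is large.

For smooth $u$ supported in $\supp\kappa$, define
\[
M_Hu=-\sum_j\big\{u\,\{\phi,g_j\}_H/S_H,\ g_j\big\}_H .
\]
Since $\mu_H$ annihilates brackets, $\mu_H(\psi'(\phi)u)=\mu_H(\psi(\phi)M_Hu)$ for locally Lipschitz $\psi$. Using this three times, we get
\[
\mu_H(U)=\mu_H(f_H),\qquad f_H=(1-\kappa)1_U+\tfrac16\max(\phi,0)^3\,M_H^3\kappa .
\]
The function $f_\infty$ is of class $C^2$, and $\|f_H-f_\infty\|_0\le Ce^{-2\beta(H)}$ by \eqref{close}. Theorem \ref{main} with $\theta=2$ now gives (b), with $a_w(U)=\Lambda_w(f_\infty)$.
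\end{proof}

\begin{proof}[Proof of Corollary \ref{currents}]
Let $\gamma$ be any smooth form of degree $2j$, where $j=m-k$. By \eqref{scaling}, \eqref{contract}, \eqref{close} and Theorem \ref{main},
\[
\int_X\gamma\wedge\frac{(\omega_\xi^s)^k}{k!}=|s|^{-k}\mu_{|s|\xi}\big(\gamma[\pi_{|s|\xi}]\big)=\sum_w|s|^{j-\ell(w)}V^w(\xi)\Lambda_w(\gamma[\pi_\infty])+O\big(|s|^je^{-2|s|\beta(\xi)}\big).
\]
The multivector $\pi_\infty^j$ vanishes on all cells of complex dimension less than $j$. By Theorem \ref{main}(b), the terms with $\ell(w)<j$ are zero. For $\ell(w)=j$, the same statement, \eqref{contract} and $\varepsilon_w=1$ give $\Lambda_w(\gamma[\pi_\infty])=\int_{X_w}\gamma$. The other terms are $O(1/|s|)$.
\end{proof}

\subsection{Shrinking balls}

We first work on $G/B$, with the preimages of balls in $X$. Their limiting volume will turn out to be a harmonic polynomial in $H$, and the next lemma supplies its boundary values.

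\begin{Lem}\label{wall}
Let $H\in\fa_I^+$, $i\in J$ and $R>0$. Then
\[
\hat\mu_{tH}\big(p^{-1}\ball(Re^{-t\alpha_i(H)})\big)\big/\hat V(tH)\to0\qquad\text{as }t\to\infty .
\]
\end{Lem}

\begin{proof}
Put $a=e^{tH}$ and $\epsilon=e^{-t\alpha_i(H)}$. Let $\nu_t$ be the probability measure on $G/B$ proportional to $\one\cdot(a\one)\,dk$. After lifting to $K$, it is the image of $\hat\mu_{tH}/\hat V(tH)$ under inversion. So $\nu_t$ tends weakly to the point mass at $eB$, by Theorem \ref{main}. The preimage in $K$ of a ball about $o$ is invariant under inversion. We must therefore show that $\nu_t(p^{-1}\ball(R\epsilon))\to0$.

Let $y\in\fg_{-\alpha_i}$, $u=\exp y$ and $u_t=aua^{-1}=\exp(\epsilon y)$. For $g\in G$, let $c_g=(g\one)/\one$, a continuous function on $G/B$. The density of $(u_t)_*\nu_t$ with respect to $\nu_t$ is $c_{u_t}(x)\,c_u(a^{-1}x)$. The first factor tends to $1$ uniformly.

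The measure $(a^{-1})_*\nu_t$ is the translate by the longest element $w_0$ of the measure $\nu_t$ attached to $-w_0H$. It therefore tends weakly to the point mass at $w_0B$. Since $u$ fixes lowest weight vectors, $c_u(w_0B)=1$. Hence $\int|c_u(a^{-1}x)-1|\,d\nu_t(x)\to0$, and $(u_t)_*\nu_t-\nu_t$ tends to zero in total variation.

Since $i\in J$, we can choose $y$ so that the vector it generates at $o$ has length $5R$. Fix $k\ge1$. For large $t$ the maps $\exp(j\epsilon y)$, $1\le j\le k$, are $2$-Lipschitz on $X$ and send $o$ to points more than $4R\epsilon$ apart. The images of $\ball(R\epsilon)$ under these maps are then disjoint. By the above, each has $p_*\nu_t$-measure $\nu_t(p^{-1}\ball(R\epsilon))+o(1)$. The upper limit of this quantity is thus at most $1/k$, for every $k$.
\end{proof}

Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $f_r(x)=\chi(\operatorname{dist}(x,o)/r)$. For small $r$ this is a smooth function on $X$, with $\|f_r\|_\theta\le Cr^{-\theta}$.

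\begin{Lem}\label{limit}
For each $\delta>0$ there are radii $\varrho_t=e^{-t\delta+o(t)}$ such that, for all $\xi\in\fa_J^+$,
\[
\lim_{t\to\infty}\sum_{w\in W^P}t^{-\ell(w)}V^w(\xi)\Lambda_w(f_{\varrho_t})=V(\xi-\delta Y).
\]
\end{Lem}

\begin{proof}
Let $\Gamma=\{H\in\fa_I^+\mid\alpha_i(H)\ge\delta\text{ for all }i\in J\}$. Let $\Gamma_0$ be a countable dense subset of the part of $\Gamma$ where $\alpha_i(H)=\delta$ for some $i\in J$. By Lemma \ref{wall} and a diagonal argument, there are $R_t\to\infty$ with $R_t\le t$ such that, for $\varrho_t=R_te^{-t\delta}$ and $g_t=f_{\varrho_t}\circ p$,
\begin{equation}\label{vanish}
t^{-\hat m}\hat\mu_{tH}(g_t)\to0\qquad\text{for every }H\in\Gamma_0 .
\end{equation}
Put $c_w(t)=t^{-\ell(w)}\hat\Lambda_w(g_t)$ and $Q_t=\sum_{w\in W}c_w(t)\hat V^w$. Note that $c_e(t)=1$.

Invariance of the metric gives $\check g_t=g_t$. For $\alpha\in R_J$ we have $\|\nabla_\alpha g_t\|_0\le C/\varrho_t$. For any other positive root, the vector fields of $\fg_{-\alpha}$ on $X$ vanish at $o$, so $\|\nabla_\alpha g_t\|_0\le C$. Since $e^{-t\alpha(H)}/\varrho_t\le1/R_t$ for $\alpha\in R_J$ and $H\in\Gamma$, estimate \eqref{est2} on $G/B$ yields
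\begin{equation}\label{Qt}
t^{-\hat m}\hat\mu_{tH}(g_t)-Q_t(H)\to0\qquad\text{for every }H\in\Gamma .
\end{equation}
Thus $Q_t$ stays bounded at each point of $\Gamma$. The $\hat V^w$ are linearly independent, so the $c_w(t)$ stay bounded.

Let $Q$ be a limit point of $Q_t$ as $t\to\infty$. It is a harmonic polynomial with top degree part $\hat V$, and $0\le Q\le\hat V$ on $\Gamma$. These inequalities force $Q$ to vanish on the hyperplanes $\alpha_i=0$ for $i\notin J$. By \eqref{vanish} and \eqref{Qt}, it vanishes on the hyperplanes $\alpha_i=\delta$ for $i\in J$. So the harmonic polynomial $Q(H+\delta Y)$ vanishes on the kernel of every simple root. By the reflection principle it is anti-invariant under $W$, and hence divisible by the product of the positive roots. Comparing top degree parts, we find
\[
Q(H)=\hat V(H-\delta Y)=\sum_{w\in W}\hat V^w(H)\int_{\hat X_w}e^{-\delta\hat\omega_Y^0},
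\]
where the second equality is \eqref{duality}. It follows that $c_w(t)\to\int_{\hat X_w}e^{-\delta\hat\omega_Y^0}$. For $w\in W^P$ this says that $t^{-\ell(w)}\Lambda_w(f_{\varrho_t})\to\int_{X_w}e^{-\delta\omega_Y^0}$. Now apply \eqref{duality} on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
Put $t=|s|$. Let $0<\delta'<\beta(\xi)$, and let $\varrho_t$ be the radii of Lemma \ref{limit} for $\delta'$. For $f=f_{\varrho_t}$ and $\theta=1$, the remainder in Theorem \ref{main} is $O(e^{-t\beta(\xi)}/\varrho_t)$, which tends to zero. Therefore
\[
\int_Xf_{\varrho_t}\frac{(\omega_\xi^s)^m}{m!}\to V(\xi-\delta'Y)=V(\xi)\prod_{\alpha\in R_J}\Big(1-\delta'\,\frac{\alpha(Y)}{\alpha(\xi)}\Big).
\]
For large $t$, the indicator function of $\ball(r_s)$ is at most $f_{\varrho_t}$ if $\delta'<\delta$, and at least $f_{\varrho_t}$ if $\delta'>\delta$. The right side is continuous in $\delta'$, equals $V(\xi)$ at $\delta'=0$, and vanishes at $\delta'=\beta(\xi)$. Together with the trivial bounds $0$ and $V(\xi)$, this proves the theorem for all $\delta\in[0,\infty]$.
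\end{proof}

\subsection{Sharpness of the remainder}

\begin{Pro}\label{sharp}
For the real analytic function $f=\omega_Y^0[\pi_\infty]$, the left side of the inequality in Theorem \ref{main}(a) equals
\[
V(\xi)\sum_{\alpha\in R_J}\frac{2\alpha(Y)}{e^{2|s|\alpha(\xi)}-1}\ \ge\ 2V(\xi)\,e^{-2|s|\beta(\xi)} .
\]
Moreover, for any fixed $\xi\in\fa_J^+$ and $0<\theta\le2$, the factor $e^{-\theta|s|\beta(\xi)}$ in that inequality cannot be replaced by $e^{-\theta'|s|\beta(\xi)}$ with $\theta'>\theta$.
\end{Pro}

\begin{proof}
By the class of $\Theta_H$, \eqref{duality} and \eqref{contract}, we have $\Theta_H(f)=\mu_H(\omega_Y^0[\pi_H])$. Hence $\Theta_H(f)-\mu_H(f)$ is the $\mu_H$-integral of $\langle\omega_Y^0,\pi_H-\pi_\infty\rangle$. This function is $K$-invariant, and so constant. Its value follows from \eqref{piH} and $\langle\omega_Y^0,\sigma_\alpha\rangle=\alpha(Y)$. This proves the first claim.

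Suppose the inequality held with some $\theta'>\theta$. Take $\beta(\xi)<\delta<\theta'\beta(\xi)/\theta$, and let $\varrho_t$ be as in Lemma \ref{limit}, with $t=|s|$. Since $\|f_{\varrho_t}\|_\theta\le C\varrho_t^{-\theta}$, the remainder for $f_{\varrho_t}$ would tend to zero, and the integral of $f_{\varrho_t}$ would tend to $V(\xi-\delta Y)$. By Theorem \ref{balls} this integral tends to zero. The non-zero polynomial $\delta\mapsto V(\xi-\delta Y)$ would then vanish on an interval, which is impossible.
\end{proof}

\end{document}
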